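\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sig}{\operatorname{Sig}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hL}{\widehat{L}}

\begin{document}
\title[Jacobi's Equation and Twisted Anomaly Cancellations]{Jacobi's Differential Equation and Twisted Anomaly Cancellations for Characteristic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the six twisted anomaly cancellation formulas of Chen and Han. All six follow from one identity of characteristic forms. This identity holds because the elementary function $\tanh(x/2)e^{-2t\cosh x}$ solves Jacobi's differential equation modulo $t^3$. The proof uses no modular invariance, and its only analytic tool is Liouville's theorem.
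\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Riemannian manifold with complexified tangent bundle $T$, and let $\hL$ and $\hA$ be its Hirzebruch forms. In dimension 12, Alvarez-Gaum\'e and Witten \cite{AW} found the miraculous cancellation formula
\begin{equation}\label{AW}
\{\hL\}^{(12)}=\{8\hA\ch(T)-32\hA\}^{(12)}.
\end{equation}
Liu \cite{Liu} explained \eqref{AW} by modular invariance and extended it to
\begin{equation}\label{Liu}
\{\hL\}^{(8k+4)}=8\sum_{r=0}^k2^{6(k-r)}h_r
\end{equation}
in dimension $8k+4$, where each $h_r$ is the top component of a twisted $\hA$-form. He also treated dimension $8k$. Han and Zhang \cite{HZ} then incorporated a complex line bundle, with applications to spin$^c$ manifolds.

Chen and Han \cite[Theorems 2.1--2.6]{CH} proved six companions of these formulas, in which $\hL$ is multiplied by $\ch(T)$ or $\ch(T\otimes T)$. Four of them concern the tangent bundle alone, and two involve the line bundle. They imply Hirzebruch's divisibilities \cite{H} for the signature twisted by $T$, and further ones for $T\otimes T$.

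The proof in \cite{CH} attaches two series of virtual bundles to each case. It shows, by the transformation laws of the four theta functions, that these give modular forms over $\Gamma_0(2)$ and $\Gamma^0(2)$ which correspond under $\tau\mapsto-1/\tau$. It then applies the structure theorem for modular forms of level two and compares Fourier coefficients, case by case. Later cancellation formulas, such as those in \cite{W,HLZ}, follow the same method. In the introduction of \cite{CH}, the authors ask for a direct proof of their divisibilities.

In this article we prove the six formulas together, for the same differential forms and the same virtual bundles, without the modular group. When there is no line bundle, the identity behind them is
\begin{equation}\label{intro}
\bigl\{\hL\,e^{t\ch(T)}\bigr\}^{(4m)}\equiv\sum_{0\le r\le m/2}h_r\,\bigl[8(1+16t+56t^2)\bigr]^{m-2r}\pmod{t^3},
\end{equation}
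where $\dim M=4m$. To prove it, we attach a characteristic form to each odd solution of Jacobi's equation
\[
(f')^2=f'(0)^2\,(1-2\alpha f^2+\beta f^4).
\]
By homogeneity, this form is a fixed polynomial in $\alpha$ and $\beta$. Jacobi's product solution shows that the coefficients of the polynomial are the $h_r$. The solution $\tanh(x/2)e^{-2t\cosh x}$, valid modulo $t^3$, then gives \eqref{intro}. A line bundle with Euler form $c$ only contributes the factor $f'(c)/f'(0)$.

The first two of these steps are classical. Without the line bundle, the polynomial is Ochanine's elliptic genus \cite{O}. The product solution is Jacobi's sine function \cite[Chapter XXII]{WW}, whose role for elliptic genera is explained by Zagier \cite{Z}. The idea of obtaining divisibilities by expanding this genus both at $\hA$ and at the signature is due to Landweber \cite{La} and Hirzebruch \cite{H,HBJ}. The definition of the twisting bundles is taken from \cite{Liu,HZ}. Our contribution is to replace the passage to the signature cusp, and all the expansions made there, by the short computation of Lemma \ref{elem}, and to treat the line bundle as a derivative. We prove the two classical steps in full as well. One elliptic function remains in the argument, since the twisting bundles are defined by its product expansion.

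The article is organized as follows. Section 2 states the formulas, and Section 3 records how the known divisibilities are read off from them. The proofs are in Section 4, which does not depend on Section 3.

\section{Twisted Anomaly Cancellation Formulas}

We fix the geometric data and then state the formulas.

Let $M$ be a Riemannian manifold of dimension $4m$, $m\ge1$, and put $k=\lfloor m/2\rfloor$. Equip $T=TM\otimes\CC$ with the Levi-Civita connection, and let $\pm x_1,\dots,\pm x_{2m}$ be its formal Chern roots. We use the normalizations of \cite{CH}:
\begin{equation}\label{roots}
\hA=\prod_{j=1}^{2m}\frac{x_j}{2\sinh(x_j/2)},\qquad
\hL=\prod_{j=1}^{2m}\frac{x_j}{\tanh(x_j/2)},\qquad
\ch(T)=\sum_{j=1}^{2m}2\cosh x_j.
\end{equation}
Let $\xi$ be an oriented Euclidean plane bundle over $M$, with a Euclidean connection and Euler form $c$. Its complexification $\xi_\CC$ has Chern roots $\pm c$. Bundles constructed from $T$ and $\xi_\CC$ carry the induced connections.

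Write $\widetilde E=E-\CC^{\operatorname{rk}E}$, and let $\Lambda_a$ and $S_a=1/\Lambda_{-a}$ be the total exterior and symmetric powers. With $p$ denoting the variable $q^{1/2}$ of \cite{CH}, set
\begin{equation}\label{Theta}
\begin{split}
\Theta&=\bigotimes_{n\ge1}\Bigl[S_{p^{2n}}(\widetilde T)\otimes\Lambda_{-p^{2n-1}}(\widetilde T-2\widetilde{\xi_\CC})\otimes\Lambda_{p^{2n-1}}(\widetilde{\xi_\CC})\otimes\Lambda_{p^{2n}}(\widetilde{\xi_\CC})\Bigr]\\
&=B_0+B_1p+B_2p^2+\cdots.
\end{split}
\end{equation}
This is the series $\Theta_2(T_\CC M,\xi_\CC)$ of \cite{HZ,CH}. Define $\delta$ and $\varepsilon$ by
\begin{equation}\label{de}
8\delta=-1-24\sum_{n\ge1}\frac{(-1)^{n-1}p^n}{(1-p^n)^2},\qquad
\varepsilon=p\prod_{n\ge1}\left(\frac{1-p^{2n}}{1-p^{2n-1}}\right)^8.
\end{equation}
The series $(8\delta)^{m-2r}\varepsilon^r$ has integer coefficients and leading term $(-1)^mp^r$. Hence the congruence
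\begin{equation}\label{b}
\Theta\equiv\sum_{r=0}^k b_r\,(8\delta)^{m-2r}\varepsilon^r\pmod{p^{k+1}}
\end{equation}
determines $b_0,\dots,b_k$ one after another. Each $b_r$ is an \emph{integral linear combination of $B_0,\dots,B_r$}, with coefficients depending only on $m$. For instance, $b_0=(-1)^m$ and $b_1=(-1)^m(B_1-24m)$, where $B_1=3\widetilde{\xi_\CC}-\widetilde T$. Put
\begin{equation}\label{h}
h_r=\bigl\{\hA\,\ch(b_r)\cosh(c/2)\bigr\}^{(4m)},\qquad 0\le r\le k.
\end{equation}
These are exactly the bundles and forms of \cite{CH}, where they are called $d_r$ and $z_r$ if $m$ is even; see Remark \ref{same}.

Finally, put
\begin{gather*}
\hL_\xi=\frac{\hL}{\cosh^2(c/2)},\qquad
W_1=\ch(T)-\sinh^2(c/2)\,\ch(2\xi_\CC\oplus\CC^8),\\
W_2=W_1^2-4\sinh^4c.
\end{gather*}
When $\xi$ and its connection are trivial, we have $c=0$ and $\widetilde{\xi_\CC}=0$. Then $\Theta$ is the series $\Theta_2(T_\CC M)$ of \cite{CH}, and
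\[
\hL_\xi=\hL,\qquad W_1=\ch(T),\qquad W_2=\ch(T\otimes T).
\]
In the following statements, empty sums are zero.

\begin{theorem}\label{odd}
If $\dim M=8k+4$, then
\begin{gather}
\bigl\{\hL_\xi(W_1-16)\bigr\}^{(8k+4)}=2^{14}\sum_{r=0}^{k-1}(k-r)2^{6(k-r-1)}h_r,\label{o1}\\
\bigl\{\hL_\xi(W_2-55W_1+768)\bigr\}^{(8k+4)}=2^{25}\sum_{r=0}^{k-2}(k-r)(k-r-1)2^{6(k-r-2)}h_r.\label{o2}
\end{gather}
\end{theorem}

\begin{theorem}\label{even}
If $\dim M=8k$, then
\begin{gather}
\bigl\{\hL_\xi W_1\bigr\}^{(8k)}=2^{11}\sum_{r=0}^{k-1}(k-r)2^{6(k-r-1)}h_r,\label{e1}\\
\bigl\{\hL_\xi(W_2-23W_1)\bigr\}^{(8k)}=2^{22}\sum_{r=0}^{k-2}(k-r)(k-r-1)2^{6(k-r-2)}h_r.\label{e2}
\end{gather}
\end{theorem}

For trivial $\xi$, these four formulas are Theorems 2.1, 2.2, 2.3 and 2.4 of \cite{CH}, in that order. For arbitrary $\xi$, \eqref{o1} and \eqref{e1} are Theorems 2.5 and 2.6 there. The extension of \eqref{o2} and \eqref{e2} to arbitrary $\xi$ is a by-product of the proof.

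Inserting the values of $b_0$ and $b_1$ gives the low dimensional cases listed in \cite{CH}, for example the following.

\begin{corollary}
In dimensions $8$, $12$ and $16$ respectively,
\begin{gather*}
\{\hL\ch(T)\}^{(8)}=2^{11}\{\hA\}^{(8)},\qquad
\{\hL\ch(T)-16\hL\}^{(12)}=-2^{14}\{\hA\}^{(12)},\\
\{\hL\ch(T)\}^{(16)}=2^{11}\{48\hA-\hA\ch(T)\}^{(16)}.
\end{gather*}
\end{corollary}

Theorems \ref{odd} and \ref{even} are rearrangements of one statement, which does not distinguish between the two classes of dimensions.

\begin{theorem}\label{main}
If $\dim M=4m$, then
\begin{equation}\label{gen}
\Bigl\{\hL_\xi\bigl(1+tW_1+\tfrac12t^2W_2\bigr)\Bigr\}^{(4m)}\equiv\sum_{r=0}^kh_r\,\bigl[8(1+16t+56t^2)\bigr]^{m-2r}\pmod{t^3}.
\end{equation}
Equivalently, with the abbreviation $d=m-2r$,
\begin{equation}\label{three}
\begin{gathered}
\{\hL_\xi\}^{(4m)}=\sum_{r=0}^k8^dh_r,\qquad
\{\hL_\xi W_1\}^{(4m)}=\sum_{r=0}^k16d\cdot8^dh_r,\\
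\{\hL_\xi W_2\}^{(4m)}=\sum_{r=0}^k16d(16d-9)\,8^dh_r.
\end{gathered}
\end{equation}
\end{theorem}

The first formula in \eqref{three} is that of Liu and Han--Zhang.

\section{Divisibilities on Spin and Spin$^c$ Manifolds}

In this section $M$ is closed and oriented, and $\Sig(M,E)=\int_M\hL\ch(E)$ is the twisted signature. The statements are those of \cite{H,CH}. We refer to \cite{CH} for examples showing that the spin divisibilities of the two twisted signatures are optimal, and for the twisted Rokhlin congruences.

\subsection{Spin manifolds}
Take $\xi$ trivial. By the index theorem \cite{AS}, the numbers $\int_Mh_r$ are integers. They are even when $m$ is odd \cite{AH}, because $b_r$ is the complexification of a real virtual bundle. Now $16d\cdot8^d$ is a multiple of $128$ for odd $d$, and of $2048$ for even $d$. So \eqref{three} gives the following.

\begin{corollary}
On a closed spin manifold, $\Sig(M,T)$ and $\Sig(M,T\otimes T)$ are divisible by $256$ in dimension $8k+4$, and by $2048$ in dimension $8k$. Moreover, $\Sig(M,T\otimes T)$ is divisible by $256\cdot7$ in dimension $4$, and by $2048\cdot23$ in dimension $8$.
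\end{corollary}

The factors $7$ and $23$ are the values of $16d-9$ at $d=1$ and $d=2$.

\subsection{Spin$^c$ manifolds}
Let $\xi$ be the determinant line bundle of a spin$^c$ structure. Then the numbers $\int_Mh_r$ are again indices. Let $Y$ be the transverse self-intersection of a submanifold dual to $c$, with normal bundle $N\cong(\xi\oplus\xi)|_Y$. Since
\[
\hL_\xi W_1=\hL\ch(T)-\hL\tanh^2(c/2)\ch(T\oplus2\xi_\CC\oplus\CC^8),
\]
Poincar\'e duality and \eqref{three} give the following.

\begin{corollary}
The integer $\Sig(M,T)-\Sig(Y,T_\CC Y\oplus2N_\CC\oplus\CC^8)$ is divisible by $128$ in dimension $8k+4$, and by $2048$ in dimension $8k$.
\end{corollary}

\section{Proofs of the Twisted Anomaly Cancellation Formulas}

All expressions below are power series in $c^2$ and the $x_j^2$, symmetric in the latter. They stand for polynomials in $c^2$ and the Pontrjagin forms, so the identities we prove hold pointwise on $M$. The component $\{\,\cdot\,\}^{(4m)}$ is the part of total degree $2m$ in $c,x_1,\dots,x_{2m}$.

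\subsection{Jacobi's equation and two of its solutions}
Let $R$ be a commutative $\QQ$-algebra and let $\alpha,\beta\in R$. We say that an odd series $f\in R[[x]]$ has \emph{type $(\alpha,\beta)$} if $f'(0)$ is invertible and
\begin{equation}\label{ode}
(f')^2=f'(0)^2\,(1-2\alpha f^2+\beta f^4).
\end{equation}
For such a series, put
\[
\Phi(f)=\Biggl\{\frac{f'(c)}{f'(0)}\prod_{j=1}^{2m}\frac{x_j}{f(x_j)}\Biggr\}^{(4m)}.
\]

\begin{lemma}\label{hom}
There are forms $H_0,\dots,H_k$ on $M$ such that, for every $R$ and every $f$ of type $(\alpha,\beta)$,
\[
\Phi(f)=\sum_{r=0}^kH_r\,(8\alpha)^{m-2r}\beta^r.
\]
\end{lemma}

\begin{proof}
Replacing $f(x)$ by $f(\lambda x)$, with $\lambda$ invertible, preserves the type. It also preserves $\Phi(f)$: the effect is to multiply $c$ and the $x_j$ by $\lambda$ and to divide the result by $\lambda^{2m}$, and $\Phi(f)$ has degree $2m$. So we may assume $f'(0)=1$.

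Differentiating \eqref{ode} and cancelling the unit $2f'$ gives $f''=-2\alpha f+2\beta f^3$. This determines the coefficients of $f$ recursively. Give $\alpha$ weight $1$ and $\beta$ weight $2$. By induction, the coefficient of $x^{2i+1}$ in $f$ is a universal rational polynomial in $\alpha,\beta$, homogeneous of weight $i$. The same then holds for the coefficients of $x^{2i}$ in $f'(x)$ and in $x/f(x)$. Hence $\Phi(f)$ is a universal polynomial of weight $m$.
\end{proof}

The first solution comes from $\Theta$. Put
\[
P(a)=\frac{(1-ae^x)(1-ae^{-x})}{(1-a)^2}=1-\frac{4a}{(1-a)^2}\sinh^2\frac x2,
\]
and
\[
F(x)=2\sinh\frac x2\prod_{n\ge1}\frac{P(p^{2n})}{P(p^{2n-1})},\qquad
G(x)=\cosh\frac x2\prod_{n\ge1}\frac{P(-p^{2n-1})P(-p^{2n})}{P(p^{2n-1})^2}.
\]
Each pair of Chern roots $\pm x$ of a bundle $E$ contributes the factor $P(a)$ to $\ch\Lambda_{-a}(\widetilde E)$. So the definition \eqref{Theta} says that
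\begin{equation}\label{FG}
\hA\,\ch(\Theta)\cosh(c/2)=G(c)\prod_{j=1}^{2m}\frac{x_j}{F(x_j)}.
\end{equation}

\begin{lemma}[Jacobi]\label{jac}
Over $R=\QQ[[p]]$, the series $F$ has type $(\delta,\varepsilon)$, and $F'=G$.
\end{lemma}

\begin{proof}
By \eqref{de} and the second expression for $P(a)$,
\begin{equation}\label{taylor}
F=x-\frac\delta3x^3+O(x^5),\qquad G=1+O(x^2).
\end{equation}
The Taylor coefficients of $F$ and $G$ in $x$ are holomorphic for $|p|<1$. It therefore suffices to treat $p=e^\omega$ with $\omega<0$ real. Put $z=e^x$ and
\[
\vartheta(z)=\prod_{n\ge1}(1-p^{2n-2}z)(1-p^{2n}/z),\qquad\text{so that}\quad\vartheta(p^2z)=-z^{-1}\vartheta(z).
\]
Then
\[
F=-\Bigl(\frac p\varepsilon\Bigr)^{1/4}e^{-x/2}\,\frac{\vartheta(z)}{\vartheta(pz)},\qquad
\frac GF=\mathrm{const}\cdot\frac{\vartheta(-z)\,\vartheta(-pz)}{\vartheta(z)\,\vartheta(pz)}.
\]
It follows that $F(x+2\pi i)=-F(x)$, that $F(x+\omega)=-\varepsilon^{-1/2}/F(x)$, and that $G/F$ changes sign under $x\mapsto x+\omega$. Hence the meromorphic functions
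\[
u=\frac{F'}F-\frac GF,\qquad v=\Bigl(\frac{F'}F\Bigr)^2-\frac1{F^2}-\varepsilon F^2
\]
have period $2\pi i$ and satisfy $u(x+\omega)=-u(x)$ and $v(x+\omega)=v(x)$.

The product $\vartheta(z)\vartheta(pz)$ vanishes only when $x$ lies in the lattice $\ZZ\omega+2\pi i\ZZ$, so $u$ and $v$ have no poles off this lattice. By \eqref{taylor}, they are regular at $0$, with $u(0)=0$ and $v(0)=-2\delta$. Thus they are entire and bounded. Liouville's theorem gives $u=0$ and $v=-2\delta$, which are the two assertions.
\end{proof}

The second solution is elementary.

\begin{lemma}\label{elem}
Over $R=\QQ[t]/(t^3)$, the series
\[
f(x)=\tanh(x/2)\,e^{-2t\cosh x}
\]
has type $(1+16t+56t^2,\,1)$.
\end{lemma}

\begin{proof}
We compute with Laurent series over $R$. Write $S=\sinh x$ and $C=\cosh x$, so that $\tanh(x/2)=(C-1)/S$ and $\coth(x/2)=(C+1)/S$. Then $f'(0)=\frac12e^{-2t}$ and
\begin{equation}\label{logder}
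\frac{f'}f=\frac1S-2tS.
\end{equation}
Using $t^3=0$ and $C^2=1+S^2$, we also have
\[
\frac{f^{-1}-f}2=\frac{\cosh(2tC)+C\sinh(2tC)}S=\frac{1+(2t+2t^2)C^2}S
=e^{2t}\Bigl(\frac1S+(2t-2t^2)S\Bigr).
\]
Therefore
\[
f'(0)^2(f^{-1}-f)^2-\Bigl(\frac{f'}f\Bigr)^2
=\Bigl(\frac1S+(2t-2t^2)S\Bigr)^2-\Bigl(\frac1S-2tS\Bigr)^2=8t-4t^2.
\]
The right side equals $f'(0)^2(32t+112t^2)$. Multiplying by $f^2$, we obtain
\[
(f')^2=f'(0)^2\bigl(1-(2+32t+112t^2)f^2+f^4\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{jac} and \eqref{FG}, we have $\Phi(F)=\{\hA\ch(\Theta)\cosh(c/2)\}^{(4m)}$. So Lemma \ref{hom}, \eqref{b} and \eqref{h} give
\[
\sum_{r=0}^kH_r(8\delta)^{m-2r}\varepsilon^r=\Phi(F)\equiv\sum_{r=0}^kh_r(8\delta)^{m-2r}\varepsilon^r\pmod{p^{k+1}}.
\]
The $r$-th series begins with $\pm p^r$, and hence $H_r=h_r$ for all $r$.

Now let $f$ be the series of Lemma \ref{elem}. By Lemma \ref{hom}, $\Phi(f)$ is the right side of \eqref{gen}. On the other hand, \eqref{roots} and \eqref{logder} give
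\[
\prod_{j=1}^{2m}\frac{x_j}{f(x_j)}=\hL\,e^{t\ch(T)},\qquad
\frac{f'(c)}{f'(0)}=\frac{e^{-4t\sinh^2(c/2)}\,(1-2t\sinh^2c)}{\cosh^2(c/2)}.
\]
Observe that $1-2t\sinh^2c=\exp(-2t\sinh^2c-2t^2\sinh^4c)$ in $R[[c]]$, and that
\[
4\sinh^2\frac c2+2\sinh^2c=\sinh^2\frac c2\,(4\cosh c+8)=\sinh^2\frac c2\,\ch(2\xi_\CC\oplus\CC^8).
\]
Thus $\Phi(f)=\{\hL_\xi\exp(tW_1-2t^2\sinh^4c)\}^{(4m)}$, which is the left side of \eqref{gen}. Finally, \eqref{three} follows from
\[
(1+16t+56t^2)^d\equiv1+16d\,t+16d(16d-9)\frac{t^2}2\pmod{t^3}.\qed
\]

\subsection{Proof of Theorems \ref{odd} and \ref{even}}
Put $j=k-r$ in \eqref{three}. If $m=2k+1$, then $d=2j+1$ and $8^d=2^{6j+3}$. The identities
\[
16d-16=2^5j,\qquad16d(16d-9)-55\cdot16d+768=2^{10}j(j-1)
\]
give \eqref{o1} and \eqref{o2}. If $m=2k$, then $d=2j$ and $8^d=2^{6j}$. The identities
\[
16d=2^5j,\qquad16d(16d-9)-23\cdot16d=2^{10}j(j-1)
\]
give \eqref{e1} and \eqref{e2}.\qed

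\medskip
The two closing remarks compare the argument with \cite{CH}. Neither is used in the proofs above.

\begin{remark}\label{same}
In \cite{CH}, the forms $h_r$ and the bundles $b_r$ are obtained by the expansion \eqref{b}, with $\delta_2=-\frac18(\theta_1^4+\theta_3^4)$ and $\varepsilon_2=\frac1{16}\theta_1^4\theta_3^4$ in place of $\delta$ and $\varepsilon$. Here
\[
\theta_1=2p^{1/4}\prod_{n\ge1}(1-p^{2n})(1+p^{2n})^2,\qquad
\theta_3=\prod_{n\ge1}(1-p^{2n})(1+p^{2n-1})^2.
\]
The two pairs of series coincide. Indeed, Euler's identity $\prod_{n\ge1}(1+p^n)(1-p^{2n-1})=1$ gives $\varepsilon=\varepsilon_2$ and $F(\pi i)=2i/\theta_3^2$. Since $F'(\pi i)=G(\pi i)=0$, Lemma \ref{jac} yields
\[
2\delta=F(\pi i)^{-2}+\varepsilon F(\pi i)^2=-\tfrac14(\theta_3^4+\theta_1^4)=2\delta_2.
\]
\end{remark}

\begin{remark}
The function in Lemma \ref{elem} was suggested by the product
\[
\tanh\frac x2\prod_{n\ge1}\frac{(1-q^ne^x)(1-q^ne^{-x})}{(1+q^ne^x)(1+q^ne^{-x})},
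\]
which describes the normalized elliptic genus at the signature cusp \cite{HBJ}. The two agree modulo $q^3$ when $t=2q+2q^2$. In the variable $t$, the twisting bundles up to second order become the tensor powers of $T$, and the differential equation can be checked by hand.
\end{remark}

\end{document}
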